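# Solving the D3-D5 defect beyond tree level

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tree-level one-point functions of the D3-D5 defect CFT with $k$ units of flux are given by determinant formulas. We go beyond tree level in two ways, for operators of any length and magnon number in the $SU(2)$ sector. At $k=0$ all tree-level and asymptotic contributions are absent, and the leading term is an $L$-loop wrapping effect. We sum these diagrams and find a new determinant formula. For $k\geq2$ we prove the one-loop determinant formula that was conjectured in 2017. Neither derivation assumes that the defect remains integrable at loop level.

## 1. One-point functions

### 1.1 The D3-D5 defect

A flat defect at $z=0$ allows a scalar primary of dimension $\Delta$ to acquire an expectation value proportional to $z^{-\Delta}$. In the defect version of planar $\mathcal N=4$ SYM that is dual to the D3-D5 system, the coefficient depends on the flux $k$. For $k\ge2$ three scalars have the classical value $t_i/z$, where the $t_i$ generate the $k$-dimensional representation of $\mathfrak{su}(2)$. For $k=0$ there is no classical field, and the defect carries a fundamental hypermultiplet [1].

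Tree-level determinant formulas were found in [2–4]. They are collected in [5], which is our starting point, and derived in [6–8]. Beyond tree level the following is known.

- The one-loop diagrams for $k\geq2$ were evaluated in [9, 10]. A closed form for their sum in the $SU(2)$ sector was conjectured in [10]. It was checked there for two magnons, and numerically for four magnons at length eight.
- Asymptotic all-loop formulas were bootstrapped in [11, 12], assuming that the defect is integrable. They contain one term for each of the $k$ eigenvalues of $t_i$ and omit wrapping effects, so they do not determine one-point functions at $k=0$.
- The leading order at $k=1$ was computed in [13]. Protected operators are known exactly from localization [11, 14].

In §2 we prove the conjecture of [10]. In §3 we solve the case $k=0$ at leading order, where we know of no earlier result for non-protected operators.

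### 1.2 Bethe states and the tree-level formula

Set $g^2=\lambda/16\pi^2$, $Z_1=\phi_1+i\phi_4$ and $Z_2=\phi_2+i\phi_5$. For a cyclic highest-weight state $\Psi$ of unit norm, with length $L$ and $M$ magnons, we write
$$
O=\frac{\Psi^{\alpha_1\dots\alpha_L}\,\mathrm{tr}\,Z_{\alpha_1}\cdots Z_{\alpha_L}}{(2g)^L\sqrt L},\qquad \langle O\rangle=\frac{1}{(2g)^{L}\sqrt L}\,\frac{C_k}{z^\Delta}. \tag{1}
$$
Rotations in the unbroken $SO(3)\times SO(3)$ flip the sign of either $Z_\alpha$, so $C_k=0$ unless $L$ and $M$ are even. We assume this from now on, and take $L\geq4$.

Let $P_j=P_{j,j+1}$ exchange neighbouring spins and let $h_j=1-P_j$. Through two loops the dilatation operator is [15]
$$
D=L+2g^2\left[(1-4g^2)H+g^2H'\right],\qquad H=\sum_jh_j,\qquad H'=\sum_j(1-P_{j,j+2}). \tag{2}
$$
The eigenvalue of $H$ is denoted by $E$. We will need the transfer matrix with alternating inhomogeneities,
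$$
\tau_\eta(v)=\mathrm{tr}_0\prod_{j=1}^L\left(v-\tfrac12-\xi_j+P_{0j}\right),\qquad \xi_j=(-1)^{j+1}\eta . \tag{3}
$$
The eigenvalues of $\tau_0(v)$ separate the highest-weight states [16]. A state is *paired* if its eigenvalue is even in $v$. Its roots are then $\pm u_1,\dots,\pm u_{M/2}$, and
$$
\tau_0(v)=\frac{(v+\frac12)^LQ(v-1)+(v-\frac12)^LQ(v+1)}{Q(v)},\qquad Q(v)=\prod_{j=1}^{M/2}(v^2+u_j^2). \tag{4}
$$
The Bethe equations are $e^{iLp(u_j)}=\prod_{l\ne j}\frac{u_j-u_l+i}{u_j-u_l-i}$, with the product over all roots. At leading order $p=p_0$, where $e^{ip_0}=\frac{u+i/2}{u-i/2}$. The Gaudin matrices are
$$
G^\pm_{jl}=\Big(-Lp'(u_j)-\sum_n\kappa^+_{jn}\Big)\delta_{jl}+\kappa^\pm_{jl},\qquad \kappa^\pm_{jl}=\frac{2}{1+(u_j-u_l)^2}\pm\frac{2}{1+(u_j+u_l)^2}. \tag{5}
$$
As at tree level, determinant formulas refer to *regular* solutions: the roots are distinct, none equals $\pm i/2$, no two differ by $i$, and $\det G^\pm\neq0$. They hold up to the phase of $O$, which does not depend on $k$.

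At tree level $C_k$ is the overlap of $\Psi$ with
$$
\langle\mathrm{MPS}_k|=\sum_\alpha\mathrm{tr}(t_{\alpha_1}\cdots t_{\alpha_L})\langle\alpha_1\dots\alpha_L| .
$$
It vanishes on unpaired states. On paired states [2, 3],
$$
\langle\mathrm{MPS}_k|\Psi\rangle=\mathcal G\sum_{a=(1-k)/2}^{(k-1)/2}\frac{a^L\,Q(0)Q(k/2)}{Q(a+\frac12)Q(a-\frac12)},\qquad \mathcal G=\sqrt{\frac{Q(1/2)}{Q(0)}\frac{\det G^+}{\det G^-}}. \tag{6}
$$
In particular $\langle\mathrm{MPS}_2|\Psi\rangle=2^{1-L}\mathcal G$.

## 2. Solving the defect at one loop

We take $k\ge2$. Our field-theory input is the sum of the one-loop diagrams, eq. (17) of [10]:
$$
C_k=\mathbb F_k\left[(1+g^2E)\langle\mathrm{MPS}_k|\Psi\rangle+g^2\sum_j\langle A_j|\Psi\rangle\right]+O(g^4), \tag{7}
$$
$$
\mathbb F_k=1+2g^2E\left[\psi\big(\tfrac{k+1}2\big)+\gamma_E-\log2\right].
$$
Here $\Psi$ is the eigenstate of (2) including its first correction, and $\psi$ is the digamma function. The amputated state $\langle A_j|$ is $\langle\mathrm{MPS}_k|$ with $t_{\alpha_j}t_{\alpha_{j+1}}$ replaced by $\delta_{\alpha_j\alpha_{j+1}}$. The task is to evaluate the bracket.

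**Selection rule.** For every unpaired state, $C_k$ vanishes through order $g^2$.

**Determinant formula.** For every regular paired state, through order $g^2$,
$$
\boxed{\;C_k=\mathbb F_k\,\mathcal G\sum_{a=(1-k)/2}^{(k-1)/2}\frac{(a^2+2g^2)^{L/2}\,Q(0)Q(k/2)}{Q(a+\frac12)Q(a-\frac12)}\;} \tag{8}
$$
The roots and the Gaudin matrices are computed with the two-loop momentum $p=p_0+g^2p_0''$. The Zhukovsky variable $x_a=\frac12(|a|+\sqrt{a^2+4g^2})$ obeys $x_a^L=(a^2+2g^2)^{L/2}+O(g^4)$, so (8) is the conjecture of [10] at this order.

To prove both statements, we identify the bracket in (7) with a single overlap in the chain (3) at
$$
\eta^2=-2g^2 . \tag{9}
$$
The idea that inhomogeneities mimic loop corrections goes back to [17], and the alternating chain is studied in [18]. The new step is to carry the boundary state through this correspondence.

### 2.1 Two-loop eigenstates

Let $H_o$ and $H_e$ be the sums of $h_j$ over odd and even $j$. Define
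$$
H_\eta=-\frac12\sum_\pm\partial_v\log\frac{\tau_\eta(v)}{[(v+\frac12)^2-\eta^2]^{L/2}}\bigg|_{v=\frac12\pm\eta}.
$$
At $v=\frac12+\eta$ the Lax operators on odd sites are permutations. Moving them to the right shows that minus the logarithmic derivative equals
$$
\sum_{j\ \rm odd}\left[\frac{h_j}{1-4\eta^2}+(1+2\eta P_j)\,h_{j+1}\,(1+2\eta P_j)^{-1}\right].
$$
At $v=\frac12-\eta$ the sum runs over even $j$, with $\eta\to-\eta$. Averaging the two gives
$$
(1-4\eta^2)H_\eta=H+\eta[H_e,H_o]-2\eta^2H'. \tag{10}
$$

Put $\Lambda=H_e-H_o$ and $U=e^{\eta\Lambda/2}$. This operator is $SU(2)$ invariant, and unitary because $\eta$ is imaginary. Since $[\Lambda,H]=2[H_e,H_o]$, conjugation by $U$ removes the linear term of (10):
$$
(1-4\eta^2)\,U^{-1}H_\eta U=H-\tfrac{\eta^2}{8}[\Lambda,[\Lambda,H]]-2\eta^2H'+O(\eta^3).
$$
Using $[P_j,[P_j,P_{j+1}]]=2P_{j+1}-2P_{j,j+2}$ we find
$$
[\Lambda,[\Lambda,H]]=2\sum_j\big[h_{j-1}+h_{j+1},[h_{j-1}+h_{j+1},h_j]\big]=4\mathbb Q_4+8H-12H',
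$$
where $\mathbb Q_4=\sum_j[P_{j-1},[P_j,P_{j+1}]]+H'$ is the fourth local charge of the Heisenberg chain [19]. With (9),
$$
(1-4\eta^2)\,U^{-1}H_\eta U=H+g^2H'+g^2(\mathbb Q_4+2H)+O(g^3). \tag{11}
$$

We next expand the whole transfer matrix,
$$
\tilde\tau_\eta\equiv U^{-1}\tau_\eta U=\tau_0+\eta\,\tau^{(1)}+\eta^2\tau^{(2)}+O(\eta^3).
$$
There are two ways to reverse the sign of $\eta$.

1. By the Yang–Baxter equation, conjugation by $\mathcal R=\prod_{j\,\rm odd}(1-2\eta P_j)$ takes $\tau_\eta$ to $\tau_{-\eta}$. Hence conjugation by $U\mathcal RU\propto1+\eta H+O(\eta^2)$ takes $\tilde\tau_\eta$ to $\tilde\tau_{-\eta}$. As $[H,\tau_0]=0$, this forces $\tau^{(1)}=0$.
2. Translation by one site reverses both $\xi_j$ and $\Lambda$, so it also takes $\tilde\tau_\eta$ to $\tilde\tau_{-\eta}$. Hence $\tau^{(2)}$ is translation invariant.

The spectrum of $\tau_0(v)$ on highest-weight states is simple for generic $v$. Each cyclic eigenstate $\Psi_0$ therefore continues to a normalized eigenvector of $\tilde\tau_\eta$,
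$$
\Phi=\Psi_0+\eta^2\Psi_1+O(\eta^3),
$$
with $\Psi_1$ cyclic. It is an eigenvector of the left side of (11), and $\Psi_0$ is an eigenvector of $\mathbb Q_4+2H$. So $\Phi$ diagonalizes $H+g^2H'$ through order $g^2$ and is the state $\Psi$ of (7). Within a degenerate level of $H$ the basis is fixed, as usual, by the commuting charges.

### 2.2 The boundary state

Consider the two-site block
$$
K_{\alpha\beta}(w)=t_\alpha t_\beta+w[t_\alpha,t_\beta]-w^2\delta_{\alpha\beta}, \tag{12}
$$
and the state
$$
\langle B_\eta|=\sum_\alpha\mathrm{tr}\big(K_{\alpha_1\alpha_2}(\eta)\cdots K_{\alpha_{L-1}\alpha_L}(\eta)\big)\langle\alpha_1\dots\alpha_L| .
$$
The commutator in (12) is the action of $h$ on $t_\alpha t_\beta$. Since $h^2=2h$, we have $1+\eta h=e^{\eta h}(1-\eta^2h)+O(\eta^3)$. Therefore
$$
\langle B_\eta|=\langle\mathrm{MPS}_k|e^{\eta H_o}-\eta^2\Big(\langle\mathrm{MPS}_k|H_o+\sum_{j\ \rm odd}\langle A_j|\Big)+O(\eta^3).
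$$
We contract this with $U\Phi$, which is an eigenvector of $\tau_\eta$, and use
$$
e^{\eta H_o}U=e^{\eta H/2}+\tfrac{\eta^2}{4}[H_o,H_e]+O(\eta^3).
$$
The commutator is odd under translation, so it has no matrix element between cyclic states. By the same symmetry, the sums over odd $j$ are half the sums over all $j$. Finally $e^{\eta H/2}\Phi=e^{\eta E/2}\Phi+O(\eta^3)$. With (9) we obtain
$$
\langle B_\eta|U|\Phi\rangle=e^{\eta E/2}\left[(1+g^2E)\langle\mathrm{MPS}_k|\Psi\rangle+g^2\sum_j\langle A_j|\Psi\rangle\right]+O(g^3). \tag{13}
$$
The prefactor is a $k$-independent phase, and the bracket is exactly that of (7).

### 2.3 The overlap

The matrix $K(-w)$ solves the reflection equation of the twisted Yangian $Y^+(2)$. It is the restriction to two flavours of the solution in [20, 6]. Gombor's theorem [8] for such solutions states the following, in our conventions.

**(a)** $\langle B_\eta|\tau_\eta(v)=\langle B_\eta|\tau_\eta(-v)$.

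**(b)** Up to a phase that depends only on the Bethe state, the overlap with a normalized regular paired eigenstate of $\tau_\eta$ is
$$
\sum_a\beta_a\prod_{j=1}^{M/2}\left[F_a(\tfrac12-iu_j)\sqrt{\frac{u_j^2}{u_j^2+\frac14}}\,\right]\sqrt{\frac{\det G^+}{\det G^-}} . \tag{14}
$$
Here $\beta_a$ and $F_a(w)$ are the joint eigenvalues of $K_{11}(\eta)^{L/2}$ and of $K_{11}^{-1}(K_{22}-K_{21}K_{11}^{-1}K_{12})$. The roots and $G^\pm$ are those of the inhomogeneous chain, whose momentum is $\frac12[p_0(u+i\eta)+p_0(u-i\eta)]$.

If $\Psi_0$ is unpaired, its eigenvalue is not even in $v$ for small $\eta$ either. Then (a) makes (13) vanish, which proves the selection rule.

If $\Psi_0$ is regular and paired, the implicit function theorem continues its roots to a regular paired solution at small $\eta$. By (9) the momentum is $p_0+g^2p_0''+O(g^4)$, as required in (8).

It remains to compute $\beta_a$ and $F_a$. Diagonalize $t_1$, with eigenvalues $a$. Then $K_{11}=a^2-w^2$, so $\beta_a=(a^2+2g^2)^{L/2}$. For $b=a\pm1$,
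$$
|(t_2)_{ab}|^2=\tfrac14\left[\tfrac{k^2}4-(a\pm\tfrac12)^2\right],\qquad (K_{21})_{ab}=(b\pm w)(t_2)_{ab},\qquad (K_{12})_{ba}=(b\pm w)(t_2)_{ba}.
$$
The entries $(a,a\pm2)$ of $K_{22}-K_{21}K_{11}^{-1}K_{12}$ cancel, because $(K_{12})_{b,b\pm1}=(b\mp w)(t_2)_{b,b\pm1}$. Its diagonal entries are
$$
-w^2-\frac w2\left[\frac{k^2/4-(a+\frac12)^2}{a+1-w}-\frac{k^2/4-(a-\frac12)^2}{a-1+w}\right].
$$
Dividing by $a^2-w^2$ gives
$$
F_a(\tfrac12-iu)=\frac{(u^2+\frac14)(u^2+\frac{k^2}4)}{[u^2+(a+\frac12)^2]\,[u^2+(a-\frac12)^2]} .
$$
Substituting in (14) and using (13) and (7) proves (8).

**Konishi operator.** For $L=4$, $M=2$ the state is uncorrected and $E=6$. Direct evaluation gives $\langle\mathrm{MPS}_k|\Psi\rangle=k(k^2-1)/(12\sqrt3)$, and the amputated states add up to four times this. The bracket in (7) is thus $1+10g^2$ times its tree-level value, as in [10]. In (8) we have $u_1^2=(1+16g^2)/12$, $G^+=12(1-4g^2)$ and $G^-=9(1-4g^2)$. For $k=2$ these give $\mathbb F_2(1+10g^2)/(2\sqrt3)$, in agreement.

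## 3. Solving the zero-flux defect

At $k=0$ a bulk operator feels the defect only through a loop of defect fields attached to all $L$ of its legs. Consequently $C_0$ begins at order $g^{2L}$.

**Selection rule.** At this order $C_0$ vanishes for every unpaired state.

**Determinant formula.** For every regular paired state with $L\ge4$,
$$
\boxed{\;C_0=2g^{2L}\,\mathcal G\sum_{a=\frac12,\frac32,\dots}\frac{R(a)}{a^L},\qquad R(a)=\frac{\left[(a+\frac12)Q(a-\frac12)-(a-\frac12)Q(a+\frac12)\right]^2}{Q(a+\frac12)\,Q(a-\frac12)}\;} \tag{15}
$$
up to relative corrections of order $g^2$. The roots are the one-loop ones. If $R(a)=\sum_mR_{2m}a^{2m}$ near $a=0$, the series can be summed to
$$
C_0=2g^{2L}\,\mathcal G\sum_{m=0}^{L/2-1}R_{2m}\,\zeta\big(L-2m,\tfrac12\big), \tag{16}
$$
where $\zeta(s,\frac12)=(2^s-1)\zeta(s)$. The form (16) also applies if $Q$ happens to vanish at an integer.

### 3.1 The defect loop

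The hypermultiplet consists of a scalar doublet $q$ and a doublet $\chi$ of Dirac fermions. Their couplings to the bulk scalars are [1, 21]
$$
S_{\rm def}\supset\int d^3x\Big[\,|\partial q|^2+\bar q\big(\phi_{A+3}\phi_{A+3}+\sigma_I\partial_3\phi_I+i\epsilon_{IJK}\sigma_I\phi_J\phi_K\big)q+\bar\chi\big(\gamma\cdot\partial+\sigma_A\phi_{A+3}\big)\chi\Big]. \tag{17}
$$
All indices run from 1 to 3, and the bulk scalar propagator is $g_{\rm YM}^2/(8\pi^2x^2)$. The other vertices involve gauge fields, bulk fermions or four $q$'s.

The sign of the $\partial_3\phi_I$ term is a convention, but that of the $\epsilon$ term is not. The latter is the cross term in the square of the total moment map. For $q$, the moment map of a colour generator $T$ is $\bar q\sigma_ITq$. The same expression for the adjoint doublets that form the columns of $\sigma_J\phi_J$ is $4i\epsilon_{IJK}\mathrm{tr}(T\phi_J\phi_K)$, which fixes the sign shown.

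Introduce $N\times N$ source matrices $y_\alpha$ and the generating function
$$
e^W=\langle\exp\mathrm{tr}\,y_\alpha Z_\alpha(x_0)\rangle,\qquad x_0=(\mathbf 0,z).
$$
The tree diagrams build the classical field of this source,
$$
\phi_\alpha=\frac{g_{\rm YM}^2\,y_\alpha}{8\pi^2|x-x_0|^2},\qquad \phi_{\alpha+3}=i\phi_\alpha\qquad(\alpha=1,2), \tag{18}
$$
with all other fields zero. This solves the full nonlinear equations even for non-commuting $y_\alpha$. Indeed, both the scalar force and the gauge current contain the flavour contraction $\sum_j\phi_j\otimes\phi_j$, taken at possibly different points, and this vanishes on (18).

The diagrams without defect fields are those of $\mathcal N=4$ SYM, and they contribute nothing to $W$ by R-symmetry. The leading term of $W$ is therefore the one-loop determinant of $q$ and $\chi$ in the background (18). The omitted vertices do not enter it. In $\langle O\rangle$, further bulk loops cost powers of $g^2$ and further defect loops cost powers of $1/N$.

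On the defect, (18) gives
$$
\phi_\alpha=\Omega\,Y_\alpha,\qquad \partial_3\phi_\alpha=\Omega^2Y_\alpha,\qquad \Omega=\frac{2z}{\mathbf x^2+z^2},\qquad Y_\alpha=\frac{g_{\rm YM}^2\,y_\alpha}{16\pi^2z}.
$$
The metric $\Omega^2d\mathbf x^2$ is that of the unit three-sphere. After a Weyl transformation, the defect fields thus move on $S^3$ in a *constant* background.

For $n\geq1$, the conformal Laplacian on $S^3$ has eigenvalue $\nu_n=n^2-\frac14$ with multiplicity $n^2$. The Dirac operator has eigenvalues $\pm i(n+\frac12)$, each with multiplicity $n(n+1)$. With $Y_\pm=Y_1\pm iY_2$, (17) gives
$$
W=\sum_{n\ge1}\Big[n(n+1)\,\mathrm{Tr}\log\big((n+\tfrac12)^2-\mathbb B^2\big)-n^2\,\mathrm{Tr}\log\mathcal M_n\Big], \tag{19}
$$
$$
\mathbb B=\sigma_\alpha Y_\alpha=\begin{pmatrix}0&Y_-\\Y_+&0\end{pmatrix},\qquad \mathcal M_n=\begin{pmatrix}\nu_n-Y_+Y_-&Y_-\\Y_+&\nu_n-Y_-Y_+\end{pmatrix}.
$$
We need only the terms of degree $L\ge4$ in $Y$. For these, the bosonic and fermionic sums converge separately and need no regulator.

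### 3.2 The scalar loop is a transfer matrix

Taking the Schur complement of the first and last diagonal blocks shows that $\det\mathcal M_n$ is a constant multiple of $\det(\nu_n+\mathbb A_n)$, where
$$
\mathbb A_n=\begin{pmatrix}0&(n+\frac12)Y_-&0&0\\(n-\frac12)Y_+&0&Y_-&0\\0&Y_+&0&(n-\frac12)Y_-\\0&0&(n+\frac12)Y_+&0\end{pmatrix}.
$$
The part of (19) of even degree $L$ is therefore
$$
W_L=\frac1L\sum_{n\ge1}\left[\frac{n^2}{\nu_n^L}\,\mathrm{Tr}\,\mathbb A_n^L-\frac{2n(n+1)}{(n+\frac12)^L}\,\mathrm{Tr}\,\mathbb B^L\right]. \tag{20}
$$

Define $|Y\rangle=\sum_\alpha\mathrm{tr}(Y_{\alpha_1}\cdots Y_{\alpha_L})|\alpha_1\dots\alpha_L\rangle$. Since $\sigma_\alpha=2t_\alpha$ for $k=2$, we have $\mathrm{Tr}\,\mathbb B^L=2^L\langle\mathrm{MPS}_2|Y\rangle$.

To treat $\mathbb A_n$, note that $\tau_0$ commutes with changes of the flavour basis. We may therefore label the two spin states by $(Y_-,Y_+)$, with site matrices $(\sigma_+,\sigma_-)$. Acting with the Lax operator $n-\frac12+P$ turns these into
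$$
Y_-:\ (n-\tfrac12)\,\sigma_+\otimes1+\sigma_+\otimes e_{11}+\sigma_-\otimes e_{12},
$$
$$
Y_+:\ (n-\tfrac12)\,\sigma_-\otimes1+\sigma_+\otimes e_{21}+\sigma_-\otimes e_{22},
$$
where $e_{ij}$ are the matrix units of the auxiliary space. In the basis $(\uparrow1,\downarrow1,\uparrow2,\downarrow2)$ these are precisely the coefficients of $Y_-$ and $Y_+$ in $\mathbb A_n$. Hence
$$
\mathrm{Tr}\,\mathbb A_n^L=2^L\langle\mathrm{MPS}_2|\tau_0(n)|Y\rangle . \tag{21}
$$
The $n$-th spherical harmonic of $q$ thus inserts the transfer matrix at spectral parameter $n$. Dressing a matrix product state in this way is the device used in [3] to raise $k$.

The operator (1) is obtained by differentiating with respect to the sources. The planar contraction supplies a factor $LN^L$, so that each $Y$ contributes $g^2/z$. It also reverses the order of the spins. The reversal is immaterial, since it acts as $u_j\to-u_j$, while $\langle\mathrm{MPS}_2|$ is reversal invariant and overlaps only with paired states. From (20) and (21), for *every* eigenstate,
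$$
C_0=2^Lg^{2L}\,\langle\mathrm{MPS}_2|\Psi\rangle\,\Sigma,\qquad \Sigma=\sum_{n\ge1}\left[\frac{n^2\,\tau_0(n)}{(n^2-\frac14)^L}-\frac{2n(n+1)}{(n+\frac12)^L}\right], \tag{22}
$$
where $\tau_0(n)$ now denotes the eigenvalue. The selection rule follows from that of $\langle\mathrm{MPS}_2|$.

### 3.3 The sum over harmonics

Insert (4) in (22) and collect the terms proportional to $a^{-L}$, with $a=n\mp\frac12$. Their coefficient is
$$
(a+\tfrac12)^2\frac{Q(a-\frac12)}{Q(a+\frac12)}+(a-\tfrac12)^2\frac{Q(a+\frac12)}{Q(a-\frac12)}-2(a^2-\tfrac14)=R(a). \tag{23}
$$
Together with $\langle\mathrm{MPS}_2|\Psi\rangle=2^{1-L}\mathcal G$, this proves (15).

For (16), let $f(n)=n^2\tau_0(n)/(n^2-\frac14)^L$. This function is even, vanishes at $n=0$, and decays like $n^{2-L}$. Its only poles are at $\pm\frac12$, because $\tau_0$ is a polynomial. Summing by residues against $\pi\cot\pi n$ gives
$$
\sum_{n\ge1}f(n)=\operatorname*{Res}_{a=0}\ \pi\tan(\pi a)\,f(a+\tfrac12).
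$$
By (4), the singular part of $f(a+\frac12)$ at $a=0$ comes from $a^{-L}$ times the first term of (23). Only the even part of that term contributes to the residue, and it is half the sum of the first two terms of (23).

The fermionic sum takes the same form, because $\pi\tan\pi a=2\sum_{m\ge1}\zeta(2m,\frac12)\,a^{2m-1}$. Altogether
$$
\Sigma=\tfrac12\operatorname*{Res}_{a=0}\ \pi\tan(\pi a)\,a^{-L}R(a),
$$
which is (16).

**Vacuum overlap.** For $M=0$ we have $R=\mathcal G=1$, so $C_0=2g^{2L}\zeta(L,\frac12)$. This is the weak-coupling limit of the localization result [11], as given in eq. (3.34) of [13]. Correspondingly, for a single source matrix $Y_1$, (19) reduces to the familiar hypermultiplet factor $1/\det\cos\pi Y_1$ of [14].

**Konishi operator.** For $L=4$, $M=2$ we have $Q(a)=a^2+\frac1{12}$ and $\mathcal G=4/\sqrt3$. Then
$$
R(a)=\frac{(a^2-\frac13)^2}{(a^2+\frac13)^2-a^2}=1-3a^2+O(a^4),
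$$
and (16) gives $\Sigma=\pi^4/6-3\pi^2/2$. The one-point function is
$$
\langle O\rangle=\frac{\pi^2(\pi^2-9)}{24\sqrt3}\,\frac{g^4}{z^4}. \tag{24}
$$
The factor $(a^2-\frac13)^2$ also occurs in the four-loop Lüscher integrand of the Konishi dimension [22], at zero mirror momentum and bound-state number $2a$. Here it has come from Feynman diagrams alone.

## 4. Summary and outlook

We have obtained two determinant formulas for the $SU(2)$ sector of the D3-D5 defect. Formula (8) establishes the conjectured one-loop correction for all $k\geq2$. It rests on the diagrams of [9, 10] and on the overlap theorem of [8]. Formulas (15) and (16) give the leading one-point functions of the zero-flux theory, which arise at wrapping order and are not contained in the asymptotic bootstrap formulas. In both cases the pairing of Bethe roots is derived and not assumed.

We have not extended these results to the $SU(3)$ and $SO(6)$ sectors, or to the D3-D7 defect. There the scalar operators mix with operators of different length at the orders considered here. Another natural next case is the side of the $k\ge1$ wall that carries no classical field, where one-point functions again start at wrapping order.

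A $g$-function treatment of finite-size effects, of the kind discussed in [11], has to reproduce (15). The value (24) is its simplest non-protected test.
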